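# Provable Acceleration via Polyak's Momentum beyond the Kernel Regime

Claude

*Autonomous unpublished manuscript*

## Summary

Polyak's momentum is known to accelerate the training of neural networks that stay close to their linearization. We show that for smooth models with the squared loss, the square-root speedup needs no such regime. With a predetermined momentum schedule and small periodic perturbations, the method reaches residual $\varepsilon$ in $\tilde O(\varepsilon^{-1/2})$ iterations, unless it comes close to an approximate local minimum with a larger residual. The count includes all the time spent near saddle points.

We rule out such minima in two problems. For low-rank matrix sensing, this gives a global rate $\tilde O(\sqrt\kappa\log(1/\varepsilon))$. For a quadratic teacher network with $r$ neurons in dimension $d$, we show that $r+1$ student neurons and $O(dr\log 2r)$ Gaussian samples suffice, whatever the condition number. On this problem momentum attains test loss $\tilde O(T^{-4})$ in $T$ iterations, while gradient descent cannot beat $T^{-2}$.

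## 1 Introduction

Neural networks are routinely trained with Polyak's momentum [2],
$$w_{t+1}=w_t-\eta\nabla\ell(w_t)+\beta(w_t-w_{t-1}).$$
Wang's thesis [1] gives two explanations of its success.

- Chapter 3 improves the rate of gradient descent from $\kappa$ to $\sqrt\kappa$ for networks so wide that their tangent kernel hardly moves.
- Chapter 4 shows that momentum escapes saddle points faster, assuming that the trajectory has certain alignment properties.

The thesis ends by asking how momentum and over-parametrization interact, with a quadratic network as the test case. Neither explanation covers that case. A small network may start at a saddle point, pass others as it learns features, and end at a degenerate minimum. Its kernel changes completely on the way.

We show that the square-root speedup survives all of this. The starting point is a feature of the squared loss $\ell=\frac12\|F\|^2$: its negative curvature is at most a constant times the residual $\|F\|$. At residual $\rho$, the friction $1-\beta\approx\sqrt\rho$ is therefore matched to the saddle points. It is also large enough to absorb the discretization error that can make the method cycle on other functions.

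Our contributions are the following.

- A meta theorem of acceleration for smooth models, with no assumption on the width, the kernel, or the trajectory (Theorem 1).
- A global $\sqrt\kappa$ rate for matrix sensing, valid even from the saddle point at the origin (Corollary 1).
- A quantitative strict saddle inequality for quadratic networks with one extra neuron, at nearly the optimal sample size and with no condition number (Theorem 2). It gives an accelerated guarantee for learning the teacher (Corollary 2), which gradient descent cannot match (Proposition 1).

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the nuclear norm. The letters $c,C$ denote positive absolute constants that may change from line to line. In informal statements, $\tilde O$ hides logarithms and factors that depend on neither the accuracy nor $\kappa$.

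### 2.1 Settings and assumptions

Let $F:\mathbb R^p\to\mathbb R^n$ be the twice differentiable map from the weights to the residuals. Let $J$ be its Jacobian and $\ell=\frac12\|F\|^2$.

**Assumption (A).** The numbers $B>0$, $\mu\ge0$, $\rho_0\ge\|F(w_0)\|$ with $\rho_0>0$, and $L\ge B\rho_0+\mu$ satisfy:

1. $\|\nabla^2F(w)[a,b]\|\le B\|a\|\|b\|$ for all $w,a,b$.
2. $\nabla^2F$ is Lipschitz in this norm with constant $\sqrt{B^3/\rho_0}$.
3. $\|J(w)\|^2\le L$ whenever $\|F(w)\|\le2\rho_0$.

Any finite Lipschitz constant in item 2 is accommodated by enlarging $B$. So (A) holds for one-hidden-layer networks of any width with tanh, softplus or GELU activation and a fixed output layer. The parameter $\mu$ is free and may be zero. Put
$$\Lambda(\rho):=B\rho+\mu .$$

We always have $\nabla^2\ell=J^\top J+\sum_iF_i\nabla^2F_i\succeq-B\|F\|I$. It is therefore natural to measure stationarity relative to the residual.

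**Definition 1.** A point $w$ with residual $\rho=\|F(w)\|>0$ is a *$\delta$-trap* if
$$\|\nabla\ell(w)\|\le\delta\sqrt{\Lambda(\rho)}\,\rho\qquad\text{and}\qquad\nabla^2\ell(w)\succeq-\delta\Lambda(\rho)I .$$

Every local minimum with positive loss is a trap.

> **Algorithm 1: Polyak's momentum with a staged schedule**
>
> Required: $w_0,L,B,\mu,\rho_0$ and a parameter $N$. Set $\eta=c_0/L$, $m=\lceil C_1N^3\rceil$ and $w_{-1}=w_0$.
>
> In stage $k=0,1,\dots$, set $\rho_k=2^{-k}\rho_0$ and $\beta_k=1-2\sqrt{\eta\Lambda(\rho_k)}$. Run $m$ windows, each consisting of $\lceil N/(1-\beta_k)\rceil$ iterations of
> $$w_{t+1}=w_t-\eta\nabla\ell(w_t)+\beta_k(w_t-w_{t-1})+\xi_t .$$
> In the first iteration of a window, the *kick* $\xi_t$ is drawn uniformly from the sphere of radius $\sqrt\eta\,\rho_k/(200m)$. In all other iterations, $\xi_t=0$.

The step size is constant, the momentum is never reset, and no parameter depends on the iterates. For $\mu=0$, the friction $1-\beta$ decays like $1/t$, as in the schedule of Sutskever et al. [15].

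### 2.2 Related works

**Polyak's momentum.** The method does not attain Nesterov's rate on smooth strongly convex functions with constant parameters [3], or on smooth convex functions with deterministic schedules [4]. Randomized schedules are studied in [5]. Orvieto [6] uses Verlet energies to obtain a $\kappa^{3/4}$ bound for strongly convex functions with a Lipschitz Hessian. For non-convex problems, accelerated linear rates are known in the kernel regime [1], under an averaged-out condition [7], and, for Nesterov's method, from an unbalanced initialization of matrix factorization [8].

**Saddle points.** Accelerated methods find a point with gradient norm $\epsilon_g$ in $\tilde O(\epsilon_g^{-7/4})$ iterations [10, 11, 12]. The method of [10] also guarantees curvature at least $-O(\sqrt{\epsilon_g})$. At residual $\varepsilon$, a saddle point has curvature only $-O(\varepsilon)$, which forces $\epsilon_g\approx\varepsilon^2$. That guarantee then gives $\varepsilon^{-3/2}$ iterations for the last halving of the residual. Accelerated Levenberg–Marquardt methods [13] exploit least-squares structure through inner solvers.

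Our proof borrows the coupling of two trajectories from [9], the improve-or-localize principle from [10], and the proximal point as a certificate from [14]. Our energy is of the type used in [6], with a trapezoid estimate as in [12]. The new step is to make the coupling work over distances on which the Hessian changes by far more than its negative eigenvalue.

**Low-rank models.** We use the landscape analysis of [16] for matrix sensing. The slowdown of over-parametrized gradient descent was proved in [17]. Methods tailored to matrix factorizations can remove $\kappa$ by preconditioning [18]; our subject is the generic momentum method.

Quadratic networks do not have the restricted isometry property when $n\ll d^2$. For one neuron, a benign landscape was shown with $d\,\mathrm{polylog}\,d$ samples [19, 20]. For a teacher matrix $M_*$ of rank $r$, McRae [21] proves it for $n\gtrsim dr$ and width
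$$K\gtrsim\Big(1+\frac{d\log d}{n}\Big)\frac{\operatorname{tr}M_*}{\lambda_r(M_*)},$$
and asks whether the dependence on the eigenvalues is needed. Our test directions are related to the tangent directions used in synchronization [22]. A qualitative result with one extra dimension is known for a different objective, the squared stress [23].

## 3 Main results

### 3.1 Meta theorem

Given $\delta$ and $\varepsilon$, call a point $w$ *caught* if there is a $\delta$-trap $\hat w$ whose residual $\hat\rho$ lies in $[\varepsilon/4,2\rho_0]$ and which satisfies $\|w-\hat w\|\le\delta\hat\rho/\sqrt{\Lambda(\hat\rho)}$.

**Theorem 1.** *There are absolute constants $c_0,C_1,C$ with the following property. Assume (A). Let $\delta\in(0,1]$, $\varepsilon\in(0,\rho_0)$, $N\ge C\delta^{-1}\log(2p/\delta)$ and $k=\lceil\log_2(\rho_0/\varepsilon)\rceil$. The first $k$ stages of Algorithm 1 take*
$$T\le CN^4\min\left\{\sqrt{\frac{L}{B\varepsilon}},\ \sqrt{\frac L\mu}\,\log\frac{2\rho_0}{\varepsilon}\right\}$$
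*iterations. With probability at least $1-ke^{-N^3}$, either $\|F(w_T)\|\le\varepsilon$ or one of $w_0,\dots,w_T$ is caught.*

Without traps, the loss after $T$ iterations is thus $\tilde O(T^{-4})$.

**Remark 1 (kernel regime).** A point with $JJ^\top\succeq\mu I$ and $B\|F\|\le\mu$ is not a $\frac12$-trap. The second bound is then the rate $\sqrt\kappa\log(1/\varepsilon)$ of [1], up to logarithms.

**Remark 2 (sharpness).** Let $F$ be affine with $JJ^\top\succeq5B\varepsilon I$, and take $\mu=0$ and $\rho_0=2\varepsilon$. No point is caught. By the classical bound for linear equations [24], a deterministic first-order method needs $\Omega(\sqrt{L/(B\varepsilon)})$ gradients on some such instance in high dimension. So the bound matches the complexity of the linear case up to the factor $N^4$.

### 3.2 Realization: Matrix sensing

Let $M_*\succeq0$ be a $d\times d$ matrix of rank $r$, with nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_r$ and $\kappa=\lambda_1/\lambda_r$. For $K\ge r$ and $W\in\mathbb R^{d\times K}$, let
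$$F(W)=\mathcal A(WW^\top-M_*).\tag{1}$$
Assume that the linear map $\mathcal A$ satisfies $0.9\|X\|_F^2\le\|\mathcal AX\|^2\le1.1\|X\|_F^2$ for all symmetric $X$ of rank at most $2K$.

**Corollary 1.** *Take $B=3$, $L=10(\lambda_1+\rho_0)$ and $N\ge C\sqrt K\log(2dK)$. From any $W_0$, with the probability of Theorem 1, Algorithm 1 reaches $\|F\|\le\varepsilon$ within*

- *$CN^4\sqrt{(\lambda_1+\rho_0)/\varepsilon}$ iterations, for any $K\ge r$ and $\mu=0$;*
- *$CN^4\sqrt{(\lambda_1+\rho_0)/\lambda_r}\,\log(2\rho_0/\varepsilon)$ iterations, for $K=r$ and $\mu=\lambda_r$.*

From $W_0=0$, with the smallest allowed $N$, the second bound is $O(r^{9/4}\log^4(2d)\sqrt\kappa\log(2\rho_0/\varepsilon))$.

### 3.3 Realization: Quadratic network with one extra neuron

Fix a teacher $Z\in\mathbb R^{d\times r}$ with $r\le d$, and let $M_*=ZZ^\top$. The inputs $x_1,\dots,x_n$ are i.i.d. $N(0,I_d)$ and the labels are $\|Z^\top x_i\|^2$. The student $W\in\mathbb R^{d\times K}$ predicts $\|W^\top x\|^2$.

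This is (1) with $\mathcal AX=n^{-1/2}(x_i^\top Xx_i)_{i\le n}$. For $r=1$ it is the over-parametrized objective at the end of [1]. With $\Delta=WW^\top-M_*$, the test loss is
$$\mathcal L(W)=\mathbb E(x^\top\Delta x)^2=2\|\Delta\|_F^2+(\operatorname{tr}\Delta)^2 .$$
Let $\lambda_-(W)=\max\{0,-\lambda_{\min}(\nabla^2\ell(W))\}$.

**Theorem 2.** *If $n\ge Cdr\log(2r)$, then with probability at least $1-Ce^{-cd}$ the following hold for all $K\ge r+1$ and all $W\in\mathbb R^{d\times K}$:*

*(a) $\mathcal L(W)\le2\|F(W)\|^2$ and $\|\nabla^2F\|\le B:=C(1+d/\sqrt n)$;*

*(b)* 
$$\|F(W)\|\le C\left(r^{1/6}\|\nabla\ell(W)\|_F^{2/3}+\sqrt r\,\lambda_-(W)\right).$$

In particular, every second-order critical point recovers the teacher. The width is the smallest possible over-parametrization. The sample size is within a factor $O(\log 2r)$ of the number of unknowns.

**Corollary 2.** *On the event of Theorem 2, suppose that $\operatorname{tr}M_*=1$, $K\ge r+1$ and $\|W_0\|_F\le1$. Take $\rho_0=B$, $L=CB^3$, $\mu=0$ and $N\ge CB\sqrt r\log(2dK)$. With the probability of Theorem 1, Algorithm 1 reaches $\mathcal L(W_T)\le2\varepsilon^2$ within $T\le CBN^4/\sqrt\varepsilon$ iterations.*

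### 3.4 Comparison with gradient descent

The following is a short version of the lower bound of [17] that applies to both realizations.

**Proposition 1.** *In the setting of Corollary 1 or 2, run gradient descent with any constant step size $\eta>0$. If its iterates have rank greater than $r$, then*
$$\limsup_{t\to\infty}\ t\,\|F(W_t)\|\ge\frac1{2\eta B}.$$
*The rank condition holds if $\operatorname{rank}W_0>r$ and $\eta B\|F(W_t)\|<1$ for all $t$.*

So extra neurons limit gradient descent to a loss of order $t^{-2}$, for every teacher. Momentum doubles the exponent.

## 4 Detailed proofs

Sections 4.1–4.4 prove Theorem 1. The substitution $w=\sqrt\eta\,\tilde w$ multiplies $L,B,\mu$ by $\eta$. It preserves (A), traps and caught points. We may therefore assume that $\eta=1$ and that $L=c_0$ is a small absolute constant.

Fix a stage, and write $\rho=\rho_k>\varepsilon$, $\beta=\beta_k$ and $\gamma=1-\beta$. Then
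$$4B\rho\le\gamma^2=4\Lambda(\rho)\le4L .$$
With $g_t=\nabla\ell(w_t)$ and $v_t=w_t-w_{t-1}$, the update reads $v_{t+1}=\beta v_t-g_t+\xi_t$.

### 4.1 The energy

Define
$$E_t=\ell(w_t)+\tfrac12\|v_t\|^2,\qquad \mathcal E_t=\ell(w_t)-\frac{\beta}{1+\beta}\langle g_t,v_t\rangle+\frac{\beta^2}{1+\beta}\|v_t\|^2 .$$
If $\|F(w_t)\|\le2\rho$, then $\|g_t\|\le\sqrt L\|F(w_t)\|$. Hence $|\mathcal E_t-E_t|\le E_t/100$ when $c_0$ is small.

We assume that $E\le\rho^2/2$ at the start of the stage, which is true for stage $0$. Our goal is $E\le\rho^2/8$ at its end, which is the same assumption for the next stage.

**Lemma 1.** *For every value of the kicks, throughout the stage, $\|F(w_t)\|\le1.1\rho$, $\|v_t\|\le1.1\rho$, and*
$$-2\gamma\|v_{t+1}\|^2-2\rho\|\xi_t\|\ \le\ \mathcal E_{t+1}-\mathcal E_t\ \le\ -\tfrac\gamma2\|v_{t+1}\|^2+2\rho\|\xi_t\| .\tag2$$

*Proof.* Suppose that the two norm bounds hold up to time $t$. Then $\|v_{t+1}\|\le1.2\rho$.

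On the segment $[w_t,w_{t+1}]$ we have $\|J\|\le\sqrt L+1.2B\rho\le2\sqrt L$, and therefore $\|F\|\le2\rho$. By (A), on this segment $\|\nabla^2\ell\|\le3L\le1$, and $\nabla^2\ell$ is Lipschitz with constant
$$3\sqrt LB+2\rho\sqrt{B^3/\rho_0}\le5\sqrt LB\le B.$$
The trapezoid rule gives
$$\ell(w_{t+1})-\ell(w_t)=\tfrac12\langle g_t+g_{t+1},v_{t+1}\rangle+R_t,\qquad|R_t|\le\tfrac B{12}\|v_{t+1}\|^3\le\tfrac{\gamma^2}{40}\|v_{t+1}\|^2 .$$
The update gives $\langle g_t-\xi_t,v_{t+1}+\beta v_t\rangle=\beta^2\|v_t\|^2-\|v_{t+1}\|^2$. Combining the two identities,
$$\mathcal E_{t+1}-\mathcal E_t=-\gamma\|v_{t+1}\|^2+\frac{\gamma\langle g_{t+1}-g_t,v_{t+1}\rangle}{2(1+\beta)}+R_t+\frac{\langle\xi_t,v_{t+1}+\beta v_t\rangle}{1+\beta}.\tag3$$
This implies (2). All the kicks of the stage together add at most $\rho^2/100$. Thus $\mathcal E_{t+1}\le0.515\rho^2$ and $E_{t+1}\le0.53\rho^2$, which gives the norm bounds at time $t+1$. ∎

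### 4.2 A slow window stays near an almost stationary point

Index one window by $t=0,\dots,\tau$, where $N/\gamma\le\tau\le2N/\gamma$. Condition on its initial state $(w_0,v_0)$. Let $s=c_1/N$, where $c_1$ is a small absolute constant. In Sections 4.2 and 4.3, the constants $C$ do not depend on $c_1$.

Call the kick *slow* if
$$\sum_{t=1}^\tau\|v_t\|^2\le\frac{s^2\rho^2}{N\gamma}.$$
After a slow kick, the path has length at most $D:=2s\rho/\gamma$ by Cauchy–Schwarz.

Fix a global minimizer $\hat w$ of $\ell(w)+\gamma^2\|w-w_0\|^2$. It does not depend on the kick. Write $\hat F=F(\hat w)$ and $\hat J=J(\hat w)$, and note that $\|\hat F\|\le\|F(w_0)\|\le1.1\rho$.

**Lemma 2.** *Suppose that $\mathcal E_0\ge\rho^2/10$ and the kick is slow. Then $\|\hat F\|\ge\rho/4$ and $\|\nabla\ell(\hat w)\|\le Cs\gamma\rho$. Moreover,*
$$\gamma\|w_t-\hat w\|\le Cs\rho\quad(0\le t\le\tau),\qquad\|F(w_t)-\hat F\|\le Cs\rho\quad(1\le t\le\tau).$$

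*Proof.* Let $R=\|\hat w-w_0\|$. Choose integers $a\in[1,\tau/4]$ and $b\in[3\tau/4,\tau]$ with $\|v_a\|,\|v_b\|\le s\rho$. For $1\le t<\tau$ we have $g_t=v_t-v_{t+1}-\gamma v_t$. Summation by parts gives
$$\sum_{t=a}^{b-1}\langle g_t,w_t-\hat w\rangle=\langle v_a,w_a-\hat w\rangle-\langle v_b,w_b-\hat w\rangle+\sum_{t=a+1}^b\|v_t\|^2-\gamma\sum_{t=a}^{b-1}\langle v_t,w_t-\hat w\rangle .$$
Since $b-a\ge1/\gamma$, the average of $\langle g_t,w_t-\hat w\rangle$ over $[a,b)$ is at most $Cs\rho(\gamma R+s\rho)$.

Convexity of the squared norm and item 1 of (A) give
$$\ell(w_t)-\ell(\hat w)\le\langle g_t,w_t-\hat w\rangle+\tfrac B2\|F(w_t)\|\|w_t-\hat w\|^2\le\langle g_t,w_t-\hat w\rangle+0.3\gamma^2(R^2+D^2).$$
The definition of $\hat w$ gives $\ell(w_t)-\ell(\hat w)\ge\gamma^2(R^2-D^2)$. Averaging both inequalities over $[a,b)$, we obtain $\gamma R\le Cs\rho$.

This proves the bound on the distances, and also $\|\nabla\ell(\hat w)\|=2\gamma^2R\le Cs\gamma\rho$. It further shows that the average of $\ell(w_t)-\ell(\hat w)$ over $[a,b)$ is at most $Cs^2\rho^2$.

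Put $\phi_t=F(w_t)-\hat F$. Then $\ell(w_t)-\ell(\hat w)=\frac12\|\phi_t\|^2+\langle\hat F,\phi_t\rangle$, where
$$|\langle\hat F,\phi_t\rangle|\le\|\nabla\ell(\hat w)\|\|w_t-\hat w\|+\tfrac B2\|\hat F\|\|w_t-\hat w\|^2\le Cs^2\rho^2 .$$
Also $g_t=J(w_t)^\top\phi_t+(J(w_t)-\hat J)^\top\hat F+\nabla\ell(\hat w)$, so $\|g_t\|\le\sqrt L\|\phi_t\|+Cs\gamma\rho$. With $\Psi_t=\|\phi_t\|^2+\|v_t\|^2$, it follows that
$$\tfrac14\Psi_t-Cs^2\rho^2\le\mathcal E_t-\ell(\hat w)\le\Psi_t+Cs^2\rho^2 .\tag4$$

The averaged bounds show that $\Psi_t\le Cs^2\rho^2$ for some $t\in[a,b)$. By (2), $\mathcal E_t$ varies by at most $2s^2\rho^2$ over $1\le t\le\tau$. So (4) gives $\Psi_t\le Cs^2\rho^2$ for all these $t$.

Finally, (2) and (4) give $\ell(\hat w)\ge\mathcal E_0-Cs^2\rho^2-\rho^2/100\ge\rho^2/32$ when $c_1$ is small. ∎

### 4.3 Escaping saddle points

We first bound the powers of the momentum matrix. This is a counterpart, for indefinite matrices, of the key matrix bound in [1, Chapter 3].

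**Lemma 3.** *Let $H$ be symmetric with $H\preceq3LI$ and $\lambda_{\min}(H)=-\nu\in[-\gamma^2,0)$. Let $G=H+2\gamma^2I$, and define*
$$\mathbf A(y,u)=(y+\beta u-Hy,\ \beta u-Hy),\qquad|(y,u)|^2=y^\top Gy+\|u\|^2 .$$
*Let $z>1$ be the larger root of $\zeta^2-(1+\beta+\nu)\zeta+\beta$. Then $z-1\ge\nu/(3\gamma)$, and $|\mathbf A^jX|\le Cz^j|X|$ for all $X$ and $j\ge0$. If $e$ is a unit eigenvector for $-\nu$, then $|\mathbf A^{\tau-1}(e,e)|\ge z^\tau/12$.*

*Proof.* It suffices to treat each eigenvalue $h$ of $H$ separately. Let $X_j=(y_j,u_j)$ be the scalar iterates.

Suppose that $h\ge\gamma^2$. By (3) with $R_t=0$, the energy $\mathcal E$ of the function $hy^2/2$ does not increase. This energy is comparable to $|X_j|^2$, which proves the upper bound in this case.

Suppose that $|h|\le\gamma^2$. Order the roots of $\zeta^2-(1+\beta-h)\zeta+\beta$ so that $|z_2|\le\sqrt\beta$ and $|z_1|\le z$. The numbers $1-z_1$ and $1-z_2$ have sum $\gamma+h$ and product $h$, so their moduli are at most $3\gamma$. We have
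$$y_{j+1}-z_2y_j=z_1^j(y_1-z_2y_0),\qquad|y_1-z_2y_0|\le C|X_0| .$$
Since $1-|z_2|\ge\gamma/2$, this gives $\gamma|y_j|\le Cz^j|X_0|$. Then $|u_{j+1}|\le\beta|u_j|+\gamma^2|y_j|$ gives the same bound for $|u_j|$.

For $h=-\nu$ we have $(z-1)(1-z_2)=\nu$, which proves the bound on $z-1$. The first component of $\mathbf A^{\tau-1}(e,e)$ is $\frac{z^\tau-z_2^\tau}{z-z_2}e$. Here $z-z_2\le6\gamma$ and $0<z_2^\tau\le\beta^\tau\le\frac12$. As $G\succeq\gamma^2I$, the last claim follows. ∎

**Lemma 4.** *If $\mathcal E_0\ge\rho^2/10$ and $w_0$ is not caught, then the kick is slow with probability at most $2/3$.*

*Proof.* We may assume that some kick is slow. By Lemma 2, $\gamma^2/16\le\Lambda(\|\hat F\|)\le\gamma^2$. Since $s\le c_1\delta$, the point $\hat w$ satisfies the gradient condition of a trap. It is also close enough to $w_0$ to catch it. So it must violate the curvature condition: $H=\nabla^2\ell(\hat w)$ has smallest eigenvalue $-\nu$, where
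$$\delta\gamma^2/16\le\nu\le B\|\hat F\|\le\gamma^2 .$$

We use the notation of Lemma 3, and write $\|y\|_G^2=y^\top Gy$. Note that
$$\hat J^\top\hat J+\gamma^2I\preceq G\preceq\hat J^\top\hat J+3\gamma^2I .\tag5$$

Let $\xi'$ be the reflection of the kick $\xi$ across $e^\perp$. We claim that if $|\langle\xi,e\rangle|\ge\|\xi\|/(3\sqrt p)$, then $\xi$ and $\xi'$ are not both slow. This event has probability at least $2/3$, and the reflection preserves both the event and the law of $\xi$. So the claim proves the lemma.

Suppose that both kicks are slow, with trajectories $w_t$ and $w_t'$. Put $d_t=w_t-w_t'$ and $u_t=d_t-d_{t-1}$. Then $d_1=u_1=\theta e$ with $|\theta|\ge\rho/(300m\sqrt p)$.

*Step 1: linearization.* Let $A_t=\int_0^1J(w_t'+xd_t)\,dx-\hat J$, so that $F(w_t)-F(w_t')=(\hat J+A_t)d_t$. Lemma 2 and the bound on the path lengths give
$$\|A_t\|\le Cs\gamma,\qquad\|J(w_t)-\hat J\|\le Cs\gamma,\qquad\sum_{t=1}^{\tau-1}\|A_{t+1}-A_t\|\le Cs\gamma .\tag6$$
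Write
$$g_t-g_t'=J(w_t)^\top(\hat J+A_t)d_t+(J(w_t)-J(w_t'))^\top F(w_t').$$
By Lemma 2 and (A), the last term differs from $\sum_i\hat F_i\nabla^2F_i(\hat w)d_t$ by at most
$$C\left(Bs\rho+\rho\sqrt{B^3/\rho_0}\cdot s\rho/\gamma\right)\|d_t\|\le Cs\gamma^2\|d_t\| .$$
Using (5) and (6), we obtain
$$g_t-g_t'=Hd_t+\hat J^\top A_td_t+f_t,\qquad\|f_t\|\le Cs\gamma\|d_t\|_G .$$

*Step 2: a change of variables.* The matrix $\hat J^\top A_t$ can be much larger than $\nu$, so it cannot be treated as a small perturbation. We absorb it into the position. Set
$$b_t=G^{-1}\hat J^\top A_td_t,\qquad y_t=d_t+b_t,\qquad X_t=(y_t,u_t).$$
By (5), $\|G^{-1}\hat J^\top a\|_G\le\|a\|$ for every $a$. Hence $\|b_t\|_G\le Cs\|d_t\|_G$, and $\|y_t\|_G$ is within a factor $2$ of $\|d_t\|_G$.

Since $\hat J^\top A_td_t=Hb_t+2\gamma^2b_t$, for $1\le t<\tau$ we have
$$u_{t+1}=\beta u_t-Hy_t-(f_t+2\gamma^2b_t),\qquad y_{t+1}=y_t+u_{t+1}+(b_{t+1}-b_t).$$
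Here $\|f_t+2\gamma^2b_t\|\le Cs\gamma|X_t|$. As $H^2\preceq G\preceq I$, we also have $\|u_{t+1}\|\le C|X_t|$. Therefore
$$\|b_{t+1}-b_t\|_G\le\|(A_{t+1}-A_t)d_t+A_{t+1}u_{t+1}\|\le C\left(\gamma^{-1}\|A_{t+1}-A_t\|+s\gamma\right)|X_t| .$$
By (6), it follows that
$$|X_{t+1}-\mathbf AX_t|\le\epsilon_t|X_t|,\qquad\text{where}\quad\sum_{t=1}^{\tau-1}\epsilon_t\le CsN=Cc_1 .$$

*Step 3: growth.* Let $\Omega=\max_{1\le t\le\tau}z^{-t}|X_t|$. Expanding the recursion and using Lemma 3 gives $\Omega\le C|\theta|+Cc_1\Omega$. So $\Omega\le C|\theta|$ when $c_1$ is small.

Since $|X_1-\theta(e,e)|\le Cs|\theta|$, the same expansion gives
$$|X_\tau-\theta\mathbf A^{\tau-1}(e,e)|\le Cc_1z^\tau|\theta| .$$
For small $c_1$, Lemma 3 now yields
$$|X_\tau|\ge z^\tau|\theta|/24\ge \exp(\delta N/96)\,|\theta|/24 .$$

On the other hand, $\gamma\|d_\tau\|$, $\|u_\tau\|$ and $\|\hat Jd_\tau\|=\|F(w_\tau)-F(w_\tau')-A_\tau d_\tau\|$ are all at most $C\rho$. So $|X_\tau|\le C\rho$ by (5). Thus $\exp(\delta N/96)\le Cm\sqrt p$. This is false when the constant in the lower bound on $N$, chosen after $c_1$ and $C_1$, is large enough. ∎

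### 4.4 Proof of Theorem 1

Take $C_1=12/c_1^2$. By (2), the sum of $\frac\gamma2\|v_{t+1}\|^2$ over the stage is at most $0.515\rho^2$. A window that is not slow contributes at least $c_1^2\rho^2/(2N^3)$. So at most $m/10$ windows are not slow.

Call a window *good* if it is not slow, or starts at a caught point, or starts with $\mathcal E<\rho^2/10$. By Lemma 4, each window is good with conditional probability at least $1/3$. By binomial domination and Hoeffding's inequality, more than $m/10$ windows are good with probability at least $1-e^{-m/10}\ge1-e^{-N^3}$.

In that case some window starts at a caught point or with $\mathcal E<\rho^2/10$. In the latter event, (2) gives $\mathcal E\le0.11\rho^2$ at the end of the stage, and hence $E\le\rho^2/8$.

Induction and a union bound over the $k$ stages prove the dichotomy. Stage $j$ takes at most $CN^4\sqrt{L/\Lambda(\rho_j)}$ iterations, and $\rho_j>\varepsilon$ for $j<k$. Summing over $j$ gives the bound on $T$. ∎

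### 4.5 Proofs of Corollaries 1 and 2 and Proposition 1

For the map (1), $J(W)H=\mathcal A(WH^\top+HW^\top)$. The second derivative $\nabla^2F[H,H']=\mathcal A(HH'^\top+H'H^\top)$ is constant.

*Proof of Corollary 1.* Assumption (A) follows from $\|J(W)\|^2\le4.4(\lambda_1+\|\Delta\|_F)$.

Let $Z\in\mathbb R^{d\times K}$ be a factor of $M_*$ closest to $W$, and let $H=W-Z$. We use the two standard inequalities of [16, Lemma 6]:

- $\|HH^\top\|_F^2\le2\|\Delta\|_F^2$;
- if $K=r$, then $2(\sqrt2-1)\lambda_r\|H\|_F^2\le\|\Delta\|_F^2$.

Also $\|H\|_F^2\le\sqrt K\|HH^\top\|_F$. So in both cases of the corollary, $\Lambda(\|F\|)\|H\|_F^2\le C\sqrt K\|F\|^2$.

From $JH=F+\mathcal A(HH^\top)$ we get
$$4\langle\nabla\ell,H\rangle-\nabla^2\ell[H,H]=3\|F\|^2-\|\mathcal A(HH^\top)\|^2\ge\tfrac12\|F\|^2 .$$
At a $\delta$-trap, the left side is at most $C\delta\sqrt K\|F\|^2$. Hence there are no traps for $\delta=c/\sqrt K$, and Theorem 1 applies. ∎

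*Proof of Corollary 2.* We have $\|\mathcal A(HH^\top)\|\le\frac B2\|H\|_F^2$, so $\|F(W_0)\|\le B$. If $\|F(W)\|\le2B$, then $\|W\|_F^2=1+\operatorname{tr}\Delta\le CB$ by Theorem 2(a). Hence $\|J(W)\|^2\le B^2\|W\|_F^2\le CB^3$, and (A) holds.

At a $\delta$-trap, Theorem 2(b) gives $1\le C(r^{1/6}B^{1/3}\delta^{2/3}+\sqrt rB\delta)$. This fails for $\delta=c/(B\sqrt r)$, and Theorem 1 applies. ∎

*Proof of Proposition 1.* The update is $W_{t+1}=(I-2\eta\mathcal A^*F(W_t))W_t$, and $\|2\mathcal A^*F\|\le B\|F\|$. So the $(r+1)$-th singular value satisfies
$$\sigma_{r+1}(W_{t+1})\ge(1-\eta B\|F(W_t)\|)\,\sigma_{r+1}(W_t).$$
This proves the statement about the rank.

Suppose that $\eta B\|F(W_t)\|\le a/t$ for all large $t$, with $a<1/2$. Then $\sigma_{r+1}(W_t)=\Omega(t^{-a})$. By Weyl's inequality,
$$\|F(W_t)\|\ge c\|W_tW_t^\top-M_*\|\ge c\,\sigma_{r+1}(W_t)^2=\Omega(t^{-2a}),$$
which is a contradiction. ∎

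### 4.6 Concentration after removing a few samples

It remains to prove Theorem 2. The notation of Sections 4.6 and 4.7 is independent of that of Sections 4.1–4.4.

The idea is that restricted isometry fails only because of a few samples, which depend on $W$ and are almost orthogonal. The extra neuron lets us choose test directions that, to first order, do not change the predictions on those samples.

For symmetric $A$, put
$$q_i(A)=x_i^\top Ax_i-\operatorname{tr}A,\qquad|A|_r=\max\{\|A\|_F,\ \|A\|_*/\sqrt r\}.$$
Let $\alpha>0$ be small, and let $\Pi_Z$ be the projector onto the range of $Z$. Set $s=\lfloor\alpha^3d/\log(en/d)\rfloor$ if $r\le\alpha^2d$, and $s=0$ otherwise.

**Lemma 5.** *There is $C_\alpha$ such that, if $n\ge C_\alpha dr\log(2r)$, the following hold with probability at least $1-Ce^{-\alpha^2d}$, for all $T\subset[n]$ with $|T|\le4s$ and all symmetric $A,A'$.*

*(i) The matrix $\hat X$ with columns $\hat x_i=x_i/\sqrt d$, $i\in T$, satisfies $\|\hat X^\top\hat X-I\|\le C\alpha$ and $\|\hat X^\top\Pi_Z\|\le C\alpha$.*

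*(ii) $|T|\le\alpha n$ and $\left|\frac1n\sum_{i\notin T}q_i(A)\right|\le\alpha|A|_r$.*

*(iii) If $T$ contains the indices of the $s$ largest $|q_i(A)|$, then*
$$\Big|\frac1n\sum_{i\notin T}q_i(A)q_i(A')-2\langle A,A'\rangle\Big|\le\alpha|A|_r|A'|_r .$$

*(iv) $\frac1n\sum_i(x_i^\top u)^4\le C(1+d^2/n)$ for all unit vectors $u$.*

*Proof.* We use standard Gaussian and empirical process estimates, for which see [25, 26].

*Part (i).* For $k\le d$, the singular values of a $k\times d$ Gaussian matrix lie in $\sqrt d\pm(\sqrt k+u)$ with probability at least $1-2e^{-u^2/2}$. With the same probability, a $k\times r$ Gaussian matrix has norm at most $\sqrt k+\sqrt r+u$. For small $\alpha$ we have $\log\binom n{4s}\le\alpha^2d$. A union bound with $u=2\alpha\sqrt d$ proves (i).

*Order statistics.* The set of $k\times d$ matrices $G$ with $\|G^\top G-kI\|\le C(d+\sqrt{dk})$ has Gaussian measure at least $\frac12$. By Gaussian isoperimetry, the Frobenius distance to this set exceeds $u$ with probability at most $e^{-u^2/2}$.

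Put $h_k=d+k\log(en/k)$, and take a union bound over all $k$ and all $\mathcal I\subset[n]$ of size $k$. With probability at least $1-e^{-d}$, the matrix with rows $x_i^\top$, $i\in\mathcal I$, always equals $G+G'$ with $G$ in this set and $\|G'\|_F^2\le Ch_k$. For $|A|_r\le1$, this gives
$$\Big|\sum_{i\in\mathcal I}q_i(A)\Big|\le|\langle G^\top G-kI,A\rangle|+Ch_k .$$
The first term is at most $C\sqrt r(d+\sqrt{dk})$. If $k\le r$, it is also at most $\|G^\top G\|_F+k\sqrt d\le C\sqrt k\,d$.

Splitting $\mathcal I$ according to the sign of $q_i(A)$, we obtain
$$\sum_{i\in\mathcal I}|q_i(A)|\le k\psi_k,\qquad\psi_k:=C\left(\frac{d\sqrt{\min(r,k)}}k+\sqrt{\frac{rd}k}+\log\frac{en}k\right).\tag7$$
In particular, the $k$-th largest $|q_i(A)|$ is at most $\psi_k$.

*Parts (iv) and (ii).* The same decomposition shows that the $k$-th largest $(x_i^\top u)^2$ is at most $Ch_k/k$. Squaring and summing over $k$ gives (iv).

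With probability at least $1-2e^{-d}$, we have $\|\frac1n\sum_ix_ix_i^\top-I\|\le C\sqrt{d/n}$. Together with (7) for $k=d$, this gives (ii).

*Part (iii).* Let $|A|_r,|A'|_r\le1$. Fix a small $\theta>0$, and let $k_0=\lceil\theta n\rceil$ and $a=C\log(e/\theta)$. If $n\ge rd/\theta$, then $\psi_{k_0}\le a$. Let $\varphi$ clip its argument to $[-a,a]$.

We have $\mathbb E\,q_1(A)q_1(A')=2\langle A,A'\rangle$. Since third moments are bounded, clipping both factors changes this expectation by at most $C/a$.

With independent random signs $\pm_i$, the class $\{q(A):|A|_r\le1\}$ has Rademacher complexity at most
$$\sqrt r\;\mathbb E\Big\|\frac1n\sum_i\pm_i(x_ix_i^\top-I)\Big\|\le C\sqrt{rd/n}.$$
Write $2\varphi\varphi'=(\varphi+\varphi')^2-\varphi^2-\varphi'^2$, and apply symmetrization, contraction and the bounded differences inequality. With probability at least $1-e^{-d}$, uniformly in $A$ and $A'$,
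$$\Big|\frac1n\sum_i\varphi(q_i(A))\varphi(q_i(A'))-2\langle A,A'\rangle\Big|\le\frac Ca+Ca^2\sqrt{\frac{rd}n}.$$
Removing the indices in $T$ changes the left side by at most $a^2d/n$.

It remains to undo the clipping, which affects at most $2k_0$ indices outside $T$. Those among the $s$ largest $|q_i(A')|$ contribute at most $(s+1)\psi_{s+1}^2$ to $\sum|q_i(A)q_i(A')|$, by (7). The others contribute at most $\sum_{k=s+1}^{s+2k_0}\psi_k^2$, by Cauchy–Schwarz.

To bound these two quantities, use the following facts.

- If $r\le\alpha^2d$, then $s+1\ge\alpha^3d/\log(en/d)$.
- If $r>\alpha^2d$, then $d\le r/\alpha^2$, $r\le n/d$, and $\sum_k\min(r,k)/k^2\le2+\log r$.

In both cases the total, divided by $n$, is at most
$$C_\alpha'\,\frac{rd}n\log\frac{en}d+C\theta\log^2\frac e\theta ,$$
where $C_\alpha'$ depends only on $\alpha$. Choosing first $\theta$ small and then $C_\alpha$ large proves (iii). ∎

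### 4.7 Proof of Theorem 2

We work on the event of Lemma 5. The constants $C$ do not depend on $\alpha$, which is fixed at the end. Let
$$e_i=x_i^\top\Delta x_i=\operatorname{tr}\Delta+q_i(\Delta),\qquad S=\frac1n\sum_ie_ix_ix_i^\top,\qquad\rho=\|F(W)\| .$$
Then $\rho^2=\langle S,\Delta\rangle$, $\nabla\ell=2SW$, and
$$\nabla^2\ell[H,H]=2\langle S,HH^\top\rangle+\frac4n\sum_i(x_i^\top WH^\top x_i)^2 .\tag8$$

After a rotation on the right, the columns $w_1,\dots,w_K$ of $W$ are orthogonal and have nonincreasing norms. Put $\sigma=\|w_r\|^2$. Let $T$ consist of the indices of the $s$ largest $|q_i(A)|$ for each of the four matrices
$$A=\Delta,\qquad w_rw_r^\top,\qquad w_{r+1}w_{r+1}^\top,\qquad w_rw_{r+1}^\top+w_{r+1}w_r^\top .$$

**Part (a).** The matrix $\Delta$ has at most $r$ negative eigenvalues. So $\|\Delta\|_*\le\operatorname{tr}\Delta+2\sqrt r\|\Delta\|_F$, and $|\Delta|_r^2\le C\mathcal L(W)$. By (ii) and (iii),
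$$\rho^2\ge\frac1n\sum_{i\notin T}e_i^2\ge(1-C\alpha)\mathcal L(W).\tag9$$
In particular $|\Delta|_r\le C\rho$. By (iv), $\|\mathcal AX\|\le C(1+d/\sqrt n)\|X\|_*$ for symmetric $X$, which bounds $\nabla^2F$.

**Part (b).** Suppose that (b) fails with the constant $1/\alpha$. Then $\rho>0$, and with $\tau=\alpha\rho/\sqrt r$,
$$\lambda_-(W)\le\tau,\qquad\|SW\|_F\le\alpha\rho\sqrt\tau .$$
We derive a contradiction for small $\alpha$. Put $\chi=\sigma+\rho/\sqrt r$.

*Step 1: the first-order condition.* Split $W=[W_1,W_2]$, where $W_1$ holds the columns of squared norm at least $\tau$. Let $P$ project onto the range of $W_1$, and let $P^\perp=I-P$. Define
$$\Delta_1=W_1W_1^\top-M_*,\qquad V=P^\perp Z,\qquad\Gamma=V^\top V,\qquad\Xi=Z^\top PZ .$$
Then $P^\perp\Delta P^\perp=W_2W_2^\top-VV^\top$ and $\operatorname{tr}\Gamma\le\sqrt r\|\Gamma\|_F\le\sqrt r\|\Delta_1\|_F$. Hence
$$\|\Delta\|_F^2\ge\|\Delta_1\|_F^2-2\tau\operatorname{tr}\Gamma\ge\|\Delta_1\|_F^2-2\alpha\rho\|\Delta_1\|_F .$$
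With (9), this gives
$$2\|\Delta_1\|_F^2\le(1+C\alpha)\rho^2 .\tag{10}$$

We have $\|SP\|_F\le\alpha\rho$, so $\|S-P^\perp SP^\perp\|_F\le2\alpha\rho$. Also $\|W_2\|_F^2\le\|\Delta\|_*+\operatorname{tr}\Gamma\le C\sqrt r\rho$, so $|\langle S,W_2W_2^\top\rangle|\le C\alpha\rho^2$. From $\rho^2=\langle S,\Delta\rangle$ we conclude that
$$\rho^2\le-\langle S,R\rangle+C\alpha\rho^2\quad\text{whenever }P^\perp RP^\perp=VV^\top\text{ and }\|R\|_F\le C\rho .\tag{11}$$

*Step 2: a lower bound on $\|\Delta_1\|_F$.* Rotate $Z$ on the right so that $\Gamma-2\Xi$ is diagonal. Let $z_k$ and $v_k$ be the columns of $Z$ and $V$, and put
$$a_k=\Gamma_{kk},\qquad c_k=\Xi_{kk},\qquad O=\sum_{k\ne l}\Gamma_{kl}^2 .$$
Then $\|z_k\|^2=a_k+c_k$, and $z_k^\top z_l=\frac32\Gamma_{kl}$ for $k\ne l$. Let $\tilde\sigma=\lambda_r(W_1W_1^\top)$, so that $\sigma\le\tilde\sigma+\tau$.

We have $\|\Delta_1\|_F^2=\|P\Delta_1P\|_F^2+2\langle\Xi,\Gamma\rangle+\|\Gamma\|_F^2$. By the Hoffman–Wielandt inequality and convexity,
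$$\|P\Delta_1P\|_F^2\ge\sum_k(\tilde\sigma-\lambda_k(\Xi))_+^2\ge\sum_k(\tilde\sigma-c_k)_+^2 .$$
Therefore
$$\|\Delta_1\|_F^2\ge\sum_kQ_k+2O,\qquad Q_k:=a_k^2+2a_kc_k+(\tilde\sigma-c_k)_+^2\ge2\tilde\sigma a_k .\tag{12}$$
In particular, $\chi\operatorname{tr}\Gamma\le C\rho^2$.

*Step 3: using the extra neuron.* Take a unit vector $o\in\mathbb R^2$, and let $w=o_1w_r+o_2w_{r+1}$. By (ii), (iii) and the choice of $T$, every $h\in\mathbb R^d$ satisfies
$$\frac1n\sum_{i\notin T}(x_i^\top w)^2(x_i^\top h)^2\le(1+C\alpha)\sigma\|h\|^2+2(w^\top h)^2 .$$
Apply (8) to the matrix $H$ with columns $o_1h$ and $o_2h$ in positions $r$ and $r+1$, and zeros elsewhere. It gives
$$h^\top Sh\ge-(2\sigma+C\alpha\chi)\|h\|^2,\tag{13}$$
provided that $(x_i^\top w)(x_i^\top h)=0$ for all $i\in T$ and $(w^\top h)^2\le C\alpha\sigma\|h\|^2$.

Because $o$ ranges over a circle, we may impose one linear condition on $w$. So (13) holds for two families of vectors.

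- The first is the range of $\Pi$, the projector onto $\{x_i:i\in T\}^\perp$. Here we choose $w\perp h$.
- The second consists of the columns $y_i$ of $Y=\hat X(\hat X^\top\hat X)^{-1}$. They satisfy $\hat x_j^\top y_i=\mathbb 1\{i=j\}$, and $\|Y-\hat X\|\le C\alpha$ by (i). Here we choose $w\perp x_i$, so that $|w^\top y_i|\le C\alpha\sqrt\sigma$.

If $r>\alpha^2d$, then $T=\emptyset$ and (13) holds for all $h$. Taking $R=VV^\top$ in (11), and using (12) and (10), gives $\rho^2\le(\frac12+C\alpha)\rho^2$. This is a contradiction, so from now on $r\le\alpha^2d$.

*Step 4: the contribution of $T$.* Write
$$S=D+\bar eI+2\Delta+E,\qquad D=\sum_{i\in T}D_i\hat x_i\hat x_i^\top,\quad D_i=\frac dne_i,\quad\bar e=\frac1n\sum_{i\notin T}e_i .$$
By (ii) and (iii), the remainder satisfies $|\langle E,A\rangle|\le C\alpha\rho|A|_r$ for all symmetric $A$.

The matrix $A=\Pi/\operatorname{tr}\Pi$ has $\langle D,A\rangle=0$, $\|A\|_F\le\sqrt{2/d}\le C\alpha/\sqrt r$ and $|A|_r\le C/\sqrt r$. Averaging (13) over an orthonormal basis of its range gives $\bar e\ge-2\sigma-C\alpha\chi$. So, for a large enough absolute constant $C_*$,
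$$b:=\bar e+2\sigma+C_*\alpha\chi\ge0 .$$

Next, $y_i^\top Dy_i=D_i$, and $\hat x_i^\top\Delta\hat x_i$ has the same sign as $D_i$. If $D_i<0$, then (13) with $h=y_i$ gives
$$D_i\ge-(1+C\alpha)b-|\zeta_i|,\qquad\zeta_i:=2(y_i^\top\Delta y_i-\hat x_i^\top\Delta\hat x_i)+y_i^\top Ey_i .$$
This inequality is trivial if $D_i\ge0$.

Let $R\succeq0$, and let $\Theta$ be diagonal with entries $\operatorname{sign}(\zeta_i)\,\hat x_i^\top R\hat x_i$. Then $|\Theta|_r\le2|R|_r$, and
$$\sum_{i\in T}|\zeta_i|\,\hat x_i^\top R\hat x_i=2\langle\Delta,Y\Theta Y^\top-\hat X\Theta\hat X^\top\rangle+\langle E,Y\Theta Y^\top\rangle\le C\alpha\rho|R|_r .$$
Hence
$$\langle D,R\rangle\ge-(1+C\alpha)\,b\operatorname{tr}(\hat X^\top R\hat X)-C\alpha\rho|R|_r .\tag{14}$$

*Step 5: three bounds on $S$.* Put $\operatorname{err}(R)=\alpha\big((\chi+b)\operatorname{tr}R+\rho|R|_r\big)$. By (14) and (i), every $R\succeq0$ satisfies
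$$-\langle S,R\rangle\le2\sigma\operatorname{tr}R-2\langle\Delta,R\rangle+C\operatorname{err}(R).\tag{15}$$

Now suppose also that $R=\Pi_ZR\Pi_Z$. Then $\operatorname{tr}(\hat X^\top R\hat X)\le C\alpha^2\operatorname{tr}R$ by (i). So (14) gives $\langle D,R\rangle\ge-C\operatorname{err}(R)$, and therefore
$$-\langle S,R\rangle\le(C\chi-b/2)\operatorname{tr}R+C\rho|R|_r .\tag{16}$$

Moreover, $\|(I-\Pi)\Pi_Z\|\le C\alpha$ by (i). So $R-\Pi R\Pi$ has nuclear norm at most $C\alpha\operatorname{tr}R$ and Frobenius norm at most $C\alpha\|R\|_F$. Since $|\bar e|\le b+C\chi$, it follows that $\langle S-D,R\rangle\ge\langle S,\Pi R\Pi\rangle-C\operatorname{err}(R)$. Applying (13) on the range of $\Pi$, we get
$$-\langle S,R\rangle\le2\sigma\operatorname{tr}R+C\operatorname{err}(R).\tag{17}$$

*Step 6: controlling $b$.* Let $\theta_k=a_k/\|z_k\|^2$, with $\theta_k=0$ if $z_k=0$. Set
$$R'=\sum_k(1-\theta_k)v_kv_k^\top,\qquad R''=\sum_k\theta_kz_kz_k^\top .$$
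Then $\operatorname{tr}R'\le\operatorname{tr}R''=\operatorname{tr}\Gamma$, and both matrices have Frobenius norm at most $\frac32\|\Gamma\|_F$.

Apply (11) to $R'+R''$, (15) to $R'$, and (16) to $R''$. This gives $(\frac12-C\alpha)\,b\operatorname{tr}\Gamma\le C\rho^2$. Consequently, $\operatorname{err}(R)\le C\alpha\rho^2$ for every $R\succeq0$ with $\operatorname{tr}R\le\frac32\operatorname{tr}\Gamma$ and $\|R\|_F\le\frac32\|\Gamma\|_F$.

*Step 7: the contradiction.* Let $\mathcal K=\{k:a_k<2c_k\}$, and now set
$$R'=\sum_{k\in\mathcal K}v_kv_k^\top,\qquad R''=\sum_{k\notin\mathcal K}z_kz_k^\top .$$
Both matrices meet the conditions at the end of Step 6. Also
$$-\langle\Delta,R'\rangle\le\langle VV^\top,R'\rangle\le\sum_{k\in\mathcal K}a_k^2+O .$$
Apply (11) to $R'+R''$, (15) to $R'$, and (17) to $R''$:
$$\rho^2\le2\Big[\sum_{k\in\mathcal K}(a_k^2+\tilde\sigma a_k)+O+\sum_{k\notin\mathcal K}\tfrac32\tilde\sigma a_k\Big]+C\alpha\rho^2 .\tag{18}$$

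For $k\notin\mathcal K$, (12) gives $\frac32\tilde\sigma a_k\le\frac34Q_k$.

For $k\in\mathcal K$, put $Q_k'=Q_k-a_k^2$. Since $2a_kc_k\ge a_k^2$, we have $Q_k'\ge Q_k/2$. We claim that $Q_k'\ge1.2\,\tilde\sigma a_k$. This is clear if $c_k\ge0.6\tilde\sigma$. Otherwise, $a_k<2c_k$ gives
$$Q_k'-1.2\,\tilde\sigma a_k\ge(\tilde\sigma-c_k)^2-2c_k(1.2\tilde\sigma-2c_k)=\tilde\sigma^2-4.4\tilde\sigma c_k+5c_k^2\ge0 .$$
Hence $a_k^2+\tilde\sigma a_k\le Q_k-\frac16Q_k'\le\frac{11}{12}Q_k$.

Inserting these bounds in (18), and using (12) and (10), we obtain
$$\rho^2\le\tfrac{11}{12}\cdot2\|\Delta_1\|_F^2+C\alpha\rho^2\le\left(\tfrac{11}{12}+C\alpha\right)\rho^2 .$$
For a small absolute constant $\alpha$, this contradicts $\rho>0$. ∎

## 5 Conclusion

For smooth models with the squared loss and no traps, Polyak's momentum keeps its square-root speedup over the whole of training, including the passage through saddle points. In the quadratic network, over-parametrization and momentum play complementary roles. One extra neuron guarantees that there are no spurious minima, but it slows gradient descent to a loss of order $T^{-2}$. Momentum improves this to $\tilde O(T^{-4})$.

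The results have limits. The algorithm uses a momentum schedule and small kicks, and the analysis does not cover ReLU activations. The factor $N^4$ is not optimized, and in Corollary 2 it is polynomial in $d$ when $n\ll d^2$. We also do not know whether the factor $\log 2r$ in Theorem 2 is needed.
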